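# Fisher's Exact Test and Neyman's Null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher's exact test is derived under the hypothesis that treatment affects nobody. In practice it is read as a test of Neyman's weaker hypothesis that the average effect is zero, a reading so far justified only by large-sample approximation. I show that it is exactly right in completely randomized experiments with equal arms, for every sample size and every pattern of individual effects. The proof matches each "supercomplier," who is helped by assignment, with one person who is harmed. With unequal arms, I show that the one-sided test keeps its nominal level, with no remainder term, once the population contains enough successes and failures. It never exceeds twice that level. The results give an exact test of a zero local average treatment effect and exact confidence sets for the median characteristics of compliers and supercompliers.

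## 1 Introduction

Neyman (1923) and Fisher (1935) gave the randomized experiment two null hypotheses. Under Fisher's, no individual's outcome depends on assignment. Under Neyman's, individual effects may be large but average to zero. For a binary outcome, Fisher's hypothesis yields the familiar hypergeometric test for a 2×2 table. The researchers who report that test, however, usually want to conclude that treatment changes the success rate. This conclusion requires rejecting Neyman's hypothesis.

This paper asks whether Fisher's test controls its size under Neyman's hypothesis in finite samples. When some individuals are helped and others harmed, the total number of successes is random, and the table is not hypergeometric given that total. The usual proof of exactness therefore fails.

My accounting resembles that of Comey, Eng, Leung, and Pei (2024). They classify individuals jointly by how treatment responds to assignment and how the outcome responds to treatment. Only two of the resulting groups have outcomes that move with assignment: supercompliers, who are helped, and "compfiers," who are harmed. The reduced form is the difference between the two shares. Comey et al. assume the second group away in order to describe the first. I keep both. Under Neyman's hypothesis they have equal size, so they can be matched one to one.

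With equal arms, the matching shows that the difference in success counts, given the total, is more concentrated than Fisher's reference distribution. Hence the two-sided test is valid at every level, and the one-sided test at every level up to one half. The randomized version of the test is then uniformly most powerful for Neyman's hypothesis against alternatives in which nobody is harmed.

With unequal arms the conditional statement is false, but the unconditional one largely survives. The size of the one-sided test is at most $\alpha$ whenever the population has at least $K$ successes and $K$ failures under control. The constant $K$ depends only on $\alpha$ and on a lower bound for the two arms' shares. I do not compute $K$, and below that threshold I prove only the bound $2\alpha$.

Earlier work falls into three groups.

- Copas (1973) introduced the four-type randomization model for the 2×2 table. Large-sample analyses of this model show that the usual procedures are asymptotically conservative (Robins 1988; Ding and Dasgupta 2016; Wu and Ding 2021).
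- Caughey et al. (2023) show that many randomization tests remain exact when no individual effect is positive. That hypothesis excludes offsetting gains and losses.
- Rigdon and Hudgens (2015), Chiba (2015), and Li and Ding (2016) obtain exact tests of Neyman's hypothesis by maximizing a $p$-value over all populations compatible with the data. Section 4 shows that this can sacrifice much of the evidence in a table.

The closest technical precedent is Aronow, Chang, and Lopatto (2023). To speed up that maximization with equal arms, they study how the *unconditional* distribution of the difference in means changes when a helped and a harmed individual are replaced by two unaffected ones. Fisher's test needs a *conditional* comparison, against a reference distribution that changes with the realized total. To my knowledge, the finite-sample validity of Fisher's test itself has not been established before.

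## 2 Testing and Optimality

### 2.1 Theoretical Framework and Validity

There are $n$ individuals. Individual $i$ takes treatment $D_i(z)$ if assigned $z\in\{0,1\}$ and has binary outcome $Y_i(d)$ under treatment $d$. Write $y_i(z)=Y_i(D_i(z))$. Perfect compliance is the case $D_i(z)=z$.

**Assumption 1 (Experiment).** *The values $y_i(0),y_i(1)$ are fixed. A uniformly random set of $n_1$ individuals is assigned $z=1$, and the other $n_0=n-n_1$ are assigned $z=0$, where $n_1,n_0\ge1$.*

Table 1 partitions the population. If no one defies assignment, gainers are the supercompliers of Comey et al. and losers are their compfiers.

**Table 1: Stratification by Response to Assignment**

| Group | $y_i(0)$ | $y_i(1)$ | Count |
|---|---|---|---|
| Always succeed | 1 | 1 | $a$ |
| Never succeed | 0 | 0 | $b$ |
| Gainers | 0 | 1 | $g$ |
| Losers | 1 | 0 | $\ell$ |

The average effect of assignment is $(g-\ell)/n$. Fisher's hypothesis is $g=\ell=0$. Neyman's is $g=\ell$, or $g\le\ell$ in its one-sided form.

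Let $X_1$ and $X_0$ be the success counts in the two arms, and put $S=X_1+X_0$ and $T=X_1-X_0$. Let $H_s$ be the hypergeometric number of individuals assigned $z=1$ out of a fixed set of $s$. For a table with $X_1=x$ and $S=s$, Fisher's one-sided $p$-value and Tocher's (1950) randomized version are

$$p=\Pr(H_s\ge x),\qquad p^*=\Pr(H_s>x)+U\Pr(H_s=x),$$

where $U$ is an independent uniform variable. Note that $p^*\le p$. The first lemma reduces the one-sided hypothesis to its boundary.

**Lemma 1.** *Under Assumption 1, if $g\le\ell$, there is a population with $g=\ell$ and the same values $y_i(0)$ for which $p$ and $p^*$ are no larger under every assignment.*

Proofs are collected in the Appendix.

**Assumption 2 (Equal Arms).** *$n_1=n_0$.*

Under Assumption 2, Fisher's reference distribution for $T$ is $h_s(t)=\Pr(2H_s-s=t)$, which is symmetric and unimodal. The usual two-sided $p$-values then all equal $p_2=\sum_{|t|\ge|T|}h_S(t)$.

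**Proposition 1.** *Let Assumptions 1 and 2 hold.*

*(i) If $g=\ell$ and $\Pr(S=s)>0$, then the ratio $\Pr(T=t\mid S=s)/h_s(t)$ is even in $t$ and nonincreasing in $|t|$ on the support of $h_s$.*

*(ii) If $g=\ell$, then $\Pr(p_2\le\alpha\mid S)\le\alpha$ for every $\alpha\in(0,1)$.*

*(iii) If $g\le\ell$, then $\Pr(p\le\alpha)\le\Pr(p^*\le\alpha)\le\alpha$ for every $\alpha\in(0,1/2]$.*

To see why, match each gainer with a loser. A pair split across the arms shows two successes or two failures, so it adds nothing to $T$. A pair assigned to one arm puts one success and one failure in that arm. Relative to a free permutation of the observed outcomes, both configurations make the arms more alike. The proof turns this observation into a likelihood ratio ordering.

**Remark 1 (Range of Levels).** The bound $1/2$ in part (iii) cannot be raised. If half the population are gainers and half are losers, then $T=0$ always, and $p\to1/2$ in probability as $n$ grows.

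**Remark 2 (Blocks).** Suppose blocks are randomized independently, with equal arms and $g=\ell$ in each. Given all block totals, the block differences are independent, and by part (i) each is symmetric and unimodal. A sum $R$ of such variables is symmetric and unimodal, so $\Pr(|t+R|\ge c)$ is nondecreasing in $|t|$ within a parity class. Replacing each block's distribution by its reference distribution, one block at a time, shows that the exact two-sided Cochran–Mantel–Haenszel test is valid as well.

### 2.2 Optimality

A test that is valid for Neyman's hypothesis must be valid for Fisher's. This limits its power.

**Proposition 2.** *Let Assumption 1 hold, and let $\psi$ be a test based on $(X_1,X_0)$ that has level $\alpha$ under Fisher's hypothesis.*

*(i) In every population with $\ell=0<g$, the power of $\psi$ is at most $\Pr(p^*\le\alpha)$.*

*(ii) If $\psi$ is nonrandomized and rejects for an upper range of $X_1$ given each value of $S$, then it rejects only when $p\le\alpha$.*

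Proposition 2 is a routine Neyman–Pearson bound. The new point is that, by Proposition 1, the bound is attained by a test that is valid for Neyman's hypothesis. With equal arms and $\alpha\le1/2$, the test $p^*\le\alpha$ is uniformly most powerful, among tests based on the table, for $g\le\ell$ against $\ell=0<g$. Allowing offsetting effects under the null costs no power against these alternatives.

### 2.3 Relaxing Equal Arms

Conditional validity depends on Assumption 2. Let $n_1=10$ and $n_0=990$, with one gainer, one loser, and everyone else never succeeding. If $S=2$, then $X_1=X_0=1$ and $p\approx0.02$. Given this total, a 5 percent test rejects with certainty. An unconditional argument is therefore needed.

**Proposition 3.** *Let Assumption 1 hold, suppose $g\le\ell$, and put $M=\sum_i y_i(0)$.*

*(i) For every $\alpha\in(0,1)$, $\Pr(p\le\alpha)\le2\alpha$.*

*(ii) For every $\alpha\in(0,1/2)$ and $\varepsilon\in(0,1/2]$, there is a finite $K=K(\alpha,\varepsilon)$ such that*

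$$\min(n_1,n_0)\ge\varepsilon n\ \text{ and }\ \min(M,n-M)\ge K\quad\Longrightarrow\quad\Pr(p\le\alpha)\le\alpha.$$

Part (ii) is stronger than asymptotic validity, which gives only $\alpha+o(1)$. It is also uniform over the number of affected individuals. If many are affected, their offsetting effects reduce the variance by enough to absorb the error of the normal approximation. If few are affected, they spread $S$ over adjacent values, and the integer critical value cannot be tight at two adjacent values at once.

Interchanging success and failure gives the same results for the other tail. They therefore extend to the two-sided test that doubles the smaller tail probability.

## 3 Relationship to Complier Analysis

Suppose $D_i(1)\ge D_i(0)$ for all $i$, with at least one complier. The local average treatment effect of Imbens and Angrist (1994) is then $g-\ell$ divided by the number of compliers. With equal arms, Fisher's test on the assignment-by-outcome table is thus an exact test that this effect is zero. It needs no assumption of constant effects, outcome monotonicity, or a strong first stage.

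The results also permit exact inference on who responds. Comey et al. describe supercompliers by multiplying the outcome by a function of a baseline characteristic. If that function takes the values $\pm1$, the product can be shifted back to a binary variable.

Let $R_i(z)$ be a binary response with $R_i(1)\ge R_i(0)$, and suppose $\mathcal G=\{i:R_i(1)>R_i(0)\}$ is nonempty. Taking $R=D$ gives the compliers. Taking $R=y$, under outcome monotonicity, gives the supercompliers. For a baseline characteristic $Q_i$ and a number $\theta$, define

$$R_i^{<\theta}=\begin{cases}R_i&\text{if }Q_i<\theta,\\1-R_i&\text{otherwise,}\end{cases}\qquad R_i^{>\theta}=\begin{cases}R_i&\text{if }Q_i>\theta,\\1-R_i&\text{otherwise.}\end{cases}$$

Let $\mathcal C$ be the set of $\theta$ for which Fisher's one-sided $p$-value exceeds $\alpha/2$ for both variables.

**Proposition 4.** *Under Assumptions 1 and 2, if $\theta$ is a median of $Q$ in $\mathcal G$, then $\Pr(\theta\in\mathcal C)\ge1-\alpha$.*

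Fisher's hypothesis is false for both constructed variables, because every member of $\mathcal G$ is a gainer or a loser. The classical theory of the test does not apply to them, whereas Proposition 1 does.

## 4 Numerical Illustrations

### 4.1 A Small Experiment

Let $n_1=n_0=3$, $a=b=2$, and $g=\ell=1$. Table 2 enumerates the 20 assignments. At each total, the actual distribution has lighter tails than the reference distribution.

**Table 2: Conditional Distribution of $T$ under Neyman's Hypothesis**

| $s$ | Assignments | Values of $T$ | Actual | Reference $h_s$ |
|---|---|---|---|---|
| 2 | 6 | $-2,0,2$ | $1/6,\ 4/6,\ 1/6$ | $1/5,\ 3/5,\ 1/5$ |
| 3 | 8 | $-3,-1,1,3$ | $0,\ 1/2,\ 1/2,\ 0$ | $1/20,\ 9/20,\ 9/20,\ 1/20$ |
| 4 | 6 | $-2,0,2$ | $1/6,\ 4/6,\ 1/6$ | $1/5,\ 3/5,\ 1/5$ |

### 4.2 Rare Outcomes

The worst-case approach maximizes the randomization $p$-value of $T$ over all zero-effect populations that could have produced the table. One of these has no gainers or losers, so the worst-case $p$-value is never below Fisher's.

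It can be much larger. Suppose each arm has $k$ members and we observe $X_1=x\ge1$ and $X_0=0$. The table is compatible with $a=x$ and $g=\ell=\lfloor k/2\rfloor$: assign all losers and all who always succeed to $z=1$, and all gainers to $z=0$. In that population $T$ has mean zero and variance of order $k$. By Fact B in the Appendix, $\Pr(T\ge x)\to1/2$ as $k\to\infty$.

For fixed $x$, the worst-case test therefore eventually fails to reject at any conventional level. Fisher's $p$-value converges to $2^{-x}$, and Proposition 1 shows that it is valid for the same hypothesis.

## 5 Conclusion

With equal arms, Fisher's exact test is a finite-sample test of a zero average effect, and its randomized version is the most powerful such test based on the table when nobody is harmed. With unequal arms, its level is exact beyond a threshold on the numbers of successes and failures, and it is never off by more than a factor of two. Whether that factor can be removed in the remaining unequal-arm cases is left open.

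## Appendix

### A.1 Proofs of Lemma 1 and Propositions 1, 2, and 4

**Proof of Lemma 1.** Adding one individual to the fixed set gives a coupling with $H_s\le H_{s+1}\le H_s+1$. Therefore $p(x,y)=\Pr(H_{x+y}\ge x)$ is nonincreasing in $x$ and nondecreasing in $y$. The same holds for

$$p^*=U\Pr(H_{x+y}\ge x)+(1-U)\Pr(H_{x+y}\ge x+1).$$

Now change $y_i(1)$ from 0 to 1 for $\ell-g$ losers. The new population has equally many gainers and losers. Under each assignment, $X_1$ weakly rises and $X_0$ is unchanged. *QED.*

Proposition 1 rests on a lemma about random signs. Let $B_j$ be the probability mass function of a sum of $j$ independent fair signs. It is even, and it is log-concave on its parity class. Let $R_a,R_b,R_r$ be independent sums of $a$, $b$, and $r$ fair signs, and define

$$q_r(t,t')=\Pr(R_a+R_r=t,\ R_b+R_r=t')=\sum_w B_r(w)B_a(t-w)B_b(t'-w).$$

Where the denominator is positive, put

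$$\rho_{a,b}(t,t')=\frac{q_r(t,t')}{B_{a+r}(t)B_{b+r}(t')}.$$

**Lemma 2.** *If $t\ge0\ge t'$, then $\rho_{a,b}(t+2,t')\le\rho_{a,b}(t,t')$ whenever both sides are defined.*

**Proof of Lemma 2.** We must show that

$$\Delta=\Pr(R_b+R_r=t'\mid R_a+R_r=t+2)-\Pr(R_b+R_r=t'\mid R_a+R_r=t)$$

is nonpositive. If $r=0$, then $\Delta=0$. Let $r\ge1$ and $\tau=t+1$.

Both conditional laws of the $a+r$ signs can be generated as follows. Choose one position uniformly, fill the others uniformly subject to having sum $\tau$, and give the chosen position the sign $+1$ or $-1$, respectively. That sign affects $R_r$ only if the position is among the last $r$. Hence

$$\Delta=\frac{r}{a+r}\,\big[f(t'-1)-f(t'+1)\big],\qquad f(v)=\frac{q_{r-1}(\tau,v)}{B_{a+r-1}(\tau)}.$$

The function $f$ has two properties.

First, it is the convolution of $B_b$ with a multiple of $w\mapsto B_{r-1}(w)B_a(\tau-w)$. Both are log-concave without internal zeros on their parity classes, so $f$ is too.

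Second, $f(v)\ge f(-v)$ for $v\ge0$. Indeed, pairing the terms $w$ and $-w$ gives

$$q_{r-1}(\tau,v)-q_{r-1}(\tau,-v)=\sum_{w>0}B_{r-1}(w)\big[B_a(\tau-w)-B_a(\tau+w)\big]\big[B_b(v-w)-B_b(v+w)\big],$$

and both brackets are nonnegative because $\tau,v\ge0$.

Suppose $f(t'-1)>f(t'+1)$. By log-concavity, $f$ is then nonincreasing on its parity class from $t'-1$ onward. Since $1-t'\ge t'+1$, this gives $f(1-t')\le f(t'+1)<f(t'-1)$. That contradicts the second property at $v=1-t'$. Hence $\Delta\le0$. *QED.*

**Proof of Proposition 1.** (i) Match gainers with losers in any fixed way. Give each individual the sign $+1$ if assigned $z=1$ and $-1$ otherwise. The assignment is uniform over sign vectors with sum zero, and $T$ is the sum of the signs of the observed successes.

Condition on which pairs are split across the arms and on the signs within those pairs. There are three kinds of pair.

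- In $u$ split pairs the gainer has sign $+1$. Each shows two successes and adds zero to $T$.
- In $v$ split pairs the gainer has sign $-1$. Each shows two failures.
- The other $r$ pairs are unsplit. Each shows one success and one failure, and adds its common sign to $T$.

The conditioning therefore fixes $S=s=a+r+2u$, with $n-s=b+r+2v$.

Let $R_a$, $R_b$, and $R_r$ be the sums of the signs of those who always succeed, those who never succeed, and the unsplit pairs, counting each pair once. Conditionally, these signs are independent and fair subject to $R_a+R_b+2R_r=0$. Since $T=R_a+R_r$, the conditional probability of $T=t$ is proportional to $q_r(t,-t)$.

The reference probability $h_s(t)$ is proportional to $B_s(t)B_{n-s}(t)$. For $|t|\le\min(a,b)+r$, the ratio of the two is thus a constant times

$$\rho_{a,b}(t,-t)\cdot\frac{B_{a+r}(t)}{B_{a+r+2u}(t)}\cdot\frac{B_{b+r}(t)}{B_{b+r+2v}(t)},\tag{A1}$$

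and for larger $|t|$ it is zero. All three factors are even in $t$. The last two are nonincreasing in $|t|$, because

$$\frac{B_j(t)}{B_{j+2}(t)}=\frac{(j+2)^2-t^2}{(j+1)(j+2)}.$$

For the first factor, note that $\rho_{a,b}(t,t')=\rho_{b,a}(-t',-t)$. For $t\ge0$, two applications of Lemma 2 give

$$\rho_{a,b}(t+2,-t-2)\le\rho_{a,b}(t,-t-2)=\rho_{b,a}(t+2,-t)\le\rho_{b,a}(t,-t)=\rho_{a,b}(t,-t).$$

So (A1) is even and nonincreasing in $|t|$. Averaging over the conditioning events with the same $s$ preserves both properties.

(ii) Let $\psi$ be a function on the support of $h_s$ whose even part is nondecreasing in $|t|$. The ratio in part (i) is even, is nonincreasing in $|t|$, and has mean one under $h_s$. Chebyshev's association inequality gives

$$E[\psi(T)\mid S=s]\le\sum_t\psi(t)h_s(t).\tag{A2}$$

Take $\psi$ to be the indicator of $p_2\le\alpha$. The right side is then at most $\alpha$.

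(iii) By Lemma 1, assume $g=\ell$. Let $\psi(t)=\Pr(p^*\le\alpha\mid T=t,S=s)$, computed from the definition of $p^*$ at each $t$ in the support of $h_s$. This function has mean $\alpha$ under $h_s$, and $\psi(t)>0$ implies $\psi(t')=1$ for all $t'>t$.

Since $h_s$ is symmetric and $\alpha\le1/2$, we have $\psi(t)=0$ for $t<0$. If 0 is in the support, we also have $\psi(0)\le1/2$. The even part of $\psi$ equals $\psi(0)$ at zero and $\psi(|t|)/2$ elsewhere, so it is nondecreasing in $|t|$. Now (A2) gives $\Pr(p^*\le\alpha\mid S)\le\alpha$. *QED.*

**Proof of Proposition 2.** The population with $a=s$ and $g=\ell=0$ shows that $E[\psi(H_s,s-H_s)]\le\alpha$ for every $s$. Part (ii) follows at once.

For part (i), let $\ell=0$. Given $S=s$, exactly $j=s-a$ gainers are assigned $z=1$. Thus $\Pr(X_1=x\mid S=s)$ is proportional to $\binom{a}{x-j}\binom{b}{n_1-x}$. Its ratio to $\Pr(H_s=x)$ is proportional to

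$$(x)_j\,(n_0-s+x)_{g-j},$$

where $(x)_j=x(x-1)\cdots(x-j+1)$. This ratio is nondecreasing in $x$ on the support of $H_s$. By the Neyman–Pearson lemma, the test $p^*\le\alpha$ maximizes conditional power for each $s$. Averaging over $s$ completes the proof. *QED.*

**Proof of Proposition 4.** For the outcome $R^{<\theta}$, the gainers are the members of $\mathcal G$ with $Q_i<\theta$, and the losers are the other members of $\mathcal G$. Since $\theta$ is a median, $g\le\ell$. The same holds for $R^{>\theta}$. By Proposition 1(iii), each $p$-value is at most $\alpha/2$ with probability at most $\alpha/2$. *QED.*

### A.2 Proof of Proposition 3

By Lemma 1, assume throughout that $g=\ell=m$, so that $M=a+m$. Let $c(s)$ be the smallest integer $c$ with $\Pr(H_s\ge c)\le\alpha$. The test rejects exactly when $X_1\ge c(S)$.

**Part (i).** The variables $X_1$ and $X'=M-X_0$ are the sums of $y_i(1)$ and of $y_i(0)$ over those assigned $z=1$. Each is distributed as $H_M$. Put $V=\max(X_1,X')$. The monotonicity in the proof of Lemma 1 gives $p(X_1,X_0)\ge p(V,M-V)$. Rejection therefore requires $V\ge c(M)$, which has probability at most $2\alpha$.

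**Part (ii).** Write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. I use two published approximations, in which $C_0$ is an absolute constant.

*Fact A.* A hypergeometric variable $H$ is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov 1982). If such a sum has variance $v>0$ and third cumulant $\kappa$, then $|\kappa|\le v$. For every integer $c$,

$$\big|\Pr(H\ge c)-\Psi(c-\tfrac12-EH;\,v,\kappa)\big|\le\frac{C_0}{v},$$

where

$$\Psi(t;v,\kappa)=\bar\Phi\!\left(\frac t{\sqrt v}\right)+\frac{\kappa}{6v^{3/2}}\left(\frac{t^2}{v}-1\right)\phi\!\left(\frac t{\sqrt v}\right)$$

(Deheuvels, Puri, and Ralescu 1989; Mikhailov 1993).

*Fact B.* If $A$ is the sum of a simple random sample from numbers in $[0,1]$ and has variance $v>0$, then

$$\sup_t\big|\Pr(A-EA\ge t)-\bar\Phi(t/\sqrt v)\big|\le C_0/\sqrt v$$

(Höglund 1978).

A hypergeometric variable with population size $N$, $s$ marked members, and $k$ draws has

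$$v=\frac{s(N-s)k(N-k)}{N^2(N-1)},\qquad\kappa=v\,\frac{(N-2s)(N-2k)}{N(N-2)}.$$

On the convex region $N\ge3$, $0\le s,k\le N$, both expressions have bounded partial derivatives. They are therefore Lipschitz in $(N,s,k)$.

*Step 1: Notation.* Put $\pi=n_1/n$, $z=\bar\Phi^{-1}(\alpha)>0$, and $\nu=M(n-M)/n$. Then $\nu\ge K/2$ and $n\ge4\nu$. Let $\sigma_s^2=\operatorname{Var}H_s$ and $\sigma=\sigma_M$, so that $\sigma^2$ is of exact order $\nu$.

Below, constants depend only on $\alpha$ and $\varepsilon$, and $C$ may change from line to line. It suffices to prove the claim for all large $\sigma$. The case $m=0$ is Fisher's hypothesis, so let $m\ge1$.

Let $I$ and $J$ be the numbers of gainers and losers assigned $z=1$. Then $\delta=S-M=I-J$ has mean zero and variance at most $m$. Next, define

$$W=X_1-\pi S=\sum_{i\text{ assigned }z=1}\big[(1-\pi)y_i(1)+\pi y_i(0)\big]-\pi M.$$

The $n$ scores in brackets lie in $[0,1]$ and sum to $M$. Their centered sum of squares is $\nu-2\pi(1-\pi)m$. Hence

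$$EW=0,\qquad\operatorname{Var}W=\sigma^2(1-\eta),\qquad\eta=\frac{2\pi(1-\pi)m}{\nu}\in[0,1].\tag{A3}$$

Note that $\eta$ is of exact order $m/\sigma^2$. Finally, Fact B gives

$$c(s)=\pi s+z\sigma_s+O(1)\tag{A4}$$

whenever $\sigma_s$ is large.

*Step 2: Many affected individuals.* Fix $\lambda\ge1$, to be chosen shortly. If $|s-M|\le\lambda\sigma$, the Lipschitz property gives $\sigma_s=\sigma+O(\lambda)$. By (A4) and Chebyshev's inequality for $\delta$, for large $\sigma$,

$$\Pr(p\le\alpha)\le\frac{C\eta}{\lambda^2}+\Pr(W\ge z\sigma-C\lambda).\tag{A5}$$

There is $c_1\in(0,\alpha)$ such that $\bar\Phi(z(1+\eta/2))\le\alpha-c_1\eta$ for all $\eta\in[0,1]$. Choose $\lambda$ so that the first term in (A5) is at most $c_1\eta/2$.

If $1-\eta\le\alpha z^2/8$, then for large $\sigma$ Chebyshev's inequality bounds the second term by $4(1-\eta)/z^2\le\alpha/2$. The total is at most $\alpha$.

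Otherwise $\operatorname{Var}W$ is of exact order $\sigma^2$. Fact B bounds the second term by

$$\bar\Phi\!\left(\frac{z}{\sqrt{1-\eta}}\right)+\frac{C\lambda}{\sigma}\le\alpha-c_1\eta+\frac{C\lambda}{\sigma}.$$

The total is then at most $\alpha$ provided that $m\ge L\sigma$, for a sufficiently large constant $L$. Fix such an $L$. From now on, assume $1\le m\le L\sigma$.

*Step 3: A common expansion.* Let $\kappa$ be the third cumulant of $H_M$, and define

$$G(t)=\Psi(t;\sigma^2,\kappa),\qquad\Gamma(t)=\frac{t\,\phi(t/\sigma)}{2\sigma^3}.$$

Let $H'$ be hypergeometric with parameters within $2m$ of those of $H_M$. Its variance is $\sigma^2+d$ with $d=O(m)$, and its third cumulant is $\kappa+O(m)$. Apply Fact A and expand $\Psi$ in $(v,\kappa)$. The normal term has first derivative $\Gamma$ in $v$, with remainder $O(d^2/\sigma^4)$. The skewness term changes by $O(m/\sigma^3)$. Since $m=O(\sigma)$, uniformly in the integer $c$,

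$$\Pr(H'\ge c)=G(t)+d\,\Gamma(t)+O(\sigma^{-2}),\qquad t=c-\tfrac12-EH'.\tag{A6}$$

Uniformly in $t$, we have $\Gamma=O(\sigma^{-2})$ and $\Gamma'=O(\sigma^{-3})$. For $j\le3$, the $j$th derivative of $G$ differs from that of $\bar\Phi(t/\sigma)$ by $O(\sigma^{-j-1})$.

On the window $|t/\sigma-z|\le1$, the derivative $G'$ is therefore negative and of exact order $1/\sigma$. This window contains a unique $t^*$ with $G(t^*)=\alpha$, and $t^*=z\sigma+O(1)$.

For $|s-M|\le m$, define the rounding excess

$$e_s=c(s)-\tfrac12-\pi s-t^*.$$

By (A4), $e_s=O(1)$. Applying (A6) to $H_s$, for which $d=O(|s-M|)$, gives

$$G(t^*+e_s)\le\alpha+C(1+|s-M|)/\sigma^2.$$

Consequently,

$$e_s\ge-C(1+|s-M|)/\sigma.\tag{A7}$$

*Step 4: Conditioning on the affected individuals.* Condition on the assignments of all gainers and losers, which fixes $S$. Then $X_1=I+H'$, where $H'$ is hypergeometric with population size $n-2m$, $a$ marked members, and $n_1-I-J$ draws.

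Let $\xi$ and $\sigma^2+d$ be the conditional mean and variance of $W$. The latter is also the variance of $H'$. The variable $\xi$ has mean zero and is affine in $(I,J)$ with bounded slopes. Both $I$ and $J$ are sums of independent Bernoulli variables with variance at most $m$. Hence $E|\xi|^j=O(m^{j/2})$ for $j\le3$.

By (A6),

$$\Pr(p\le\alpha)=E\big[G(t^*+e_S-\xi)+d\,\Gamma(t^*+e_S-\xi)\big]+O(\sigma^{-2}).$$

For every real $w$, Taylor's theorem gives

$$G(t^*+w)=\alpha+G'(t^*)w+\frac{z\phi(z)}{2\sigma^2}w^2+O\!\left(\frac{w^2+|w|^3}{\sigma^3}\right),$$

$$\Gamma(t^*+w)=\frac{z\phi(z)}{2\sigma^2}+O\!\left(\frac{1+|w|}{\sigma^3}\right).$$

Take $w=e_S-\xi$. Then $Ew=Ee_S$ and $Ew^2=E\xi^2+O(\sqrt m)$. All error terms together are $O(\sqrt m/\sigma^2+m^{3/2}/\sigma^3)=O(\sigma^{-3/2})$. Therefore

$$\Pr(p\le\alpha)=\alpha+G'(t^*)\,Ee_S+\frac{z\phi(z)}{2\sigma^2}\big(E\xi^2+Ed\big)+O(\sigma^{-3/2}).\tag{A8}$$

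By the law of total variance and (A3), $E\xi^2+Ed=\operatorname{Var}W-\sigma^2\le0$.

*Step 5: The rounding excess is positive on average.* The difference $e_{s+1}-e_s$ equals an integer minus $\pi$. Since $\pi\in[\varepsilon,1-\varepsilon]$, it follows that $|e_s|+|e_{s+1}|\ge\varepsilon$.

Single out one gainer and one loser, and condition on the assignments of the other $2m-2$ affected individuals. Consider two events: both are assigned $z=1$, or only the gainer is. These events produce consecutive values of $S$. For large $\sigma$, each has conditional probability at least $\varepsilon^2/4$, because $2m\le\varepsilon n/2$. Hence $E|e_S|\ge\varepsilon^3/4$.

By (A7), the negative part of $e_S$ has mean at most $C(1+\sqrt m)/\sigma=O(\sigma^{-1/2})$. Thus $Ee_S\ge\varepsilon^3/8$ for large $\sigma$. Substituting into (A8) gives, for some constant $c_2>0$,

$$\Pr(p\le\alpha)\le\alpha-\frac{c_2}{\sigma}+O(\sigma^{-3/2}).$$

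This is below $\alpha$ for all large $\sigma$. Together with Step 2, it proves part (ii). *QED.*
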